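\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\qfl}{\textsc{Quota Facility Location}\xspace}
\newcommand{\sfl}{\textsc{Multi-Scenario Facility Location}\xspace}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\one}{\mathbf{1}}

\title{A Constant-Factor Approximation for Capacitated Facility Location with Group Quotas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study metric facility location with hard capacities and group quotas. The clients form $\ell$ disjoint groups. An open facility with $u_i$ seats may serve at most $u_i$ clients, of which at most $\lfloor \beta_a u_i\rfloor\ge 1$ may come from group $a$. Constant-factor approximations have long been known for a single group, but to our knowledge none was known when $\ell$ is part of the input. We give a deterministic polynomial-time $192$-approximation that violates no capacity and no quota. The same algorithm gives a $192$-approximation for capacitated facility location with any number of demand scenarios, for both the expected and the worst-case cost. We also show that no constant factor is possible, unless $\mathrm{P}=\mathrm{NP}$, if the quotas are unrelated to the sizes of the facilities or if the groups overlap.
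\end{abstract}

\section{Introduction}\label{sec:intro}

Facility location is one of the basic models of clustering. We choose facilities to open and assign every client to one of them, paying for the openings and for the distances traveled. In many applications a facility has a fixed number of seats and can be opened only once. This is facility location with \emph{hard capacities}. Local search gave the first constant-factor approximations, for equal capacities~\cite{KPR00} and then for arbitrary ones~\cite{PTW01}, and later the ratios $3$ and $5$ for these two cases~\cite{ALB13,BGG12}. The natural linear program has an unbounded integrality gap. An, Singh and Svensson~\cite{ASS17} found a stronger relaxation with a constant gap, and Kao~\cite{Kao23} improved their constant.

This paper concerns clients who belong to different groups. Chierichetti et al.~\cite{CKLV17} started the study of clusterings in which every cluster has a fair composition. Bercea et al.~\cite{BGK19} and Bera et al.~\cite{BCFN19} allowed many groups, and Ahmadian et al.~\cite{AEKM19} studied the requirement that no group dominate a cluster. For general proportions, the constant-factor algorithms in these three papers violate the constraints by an additive term. Dai, Makarychev and Vakilian~\cite{DMV22} avoided the violation for $k$-median, with ratio $O(\log k)$ and running time $n^{O(\ell)}$ for $\ell$ groups. Bandyapadhyay et al.~\cite{BCF24} avoided it in polynomial time for pairwise fair $k$-median, with ratio $O(k^2\ell t)$, where $t$ bounds the ratio between any two groups in a cluster. Vakilian~\cite{Vak26} recently improved this to $O(\log k)$.

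When facilities have seats, a common way to limit over-representation is to cap the share of the seats that a group may take, as is done in controlled school choice~\cite{AS03}. This leads to the following problem. Throughout, $d$ is a metric on the facilities and the clients, and distinct points may be at distance zero.

\begin{definition}[\qfl]\label{def:quota}
We are given a set $F$ of facilities, where facility $i$ has an opening cost $f_i\ge0$ and $u_i$ seats, and a set $P$ of clients partitioned into groups $P_1,\dots,P_\ell$. Group $a$ has a share $\beta_a$, and $\beta_au_i\ge1$ for all $a$ and $i$. An open facility $i$ may serve at most $u_i$ clients in total and at most $\lfloor\beta_au_i\rfloor$ clients of each group $a$. The goal is to open a set $S\subseteq F$ and assign all clients to it, minimizing the opening cost of $S$ plus the total assignment distance.
\end{definition}

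Note that a quota refers to the seats of a facility, whereas the models above refer to the number of clients it actually serves. With one group and $\beta_1=1$ we recover capacitated facility location. With equal sizes and all quotas equal to one, no facility may serve two clients of the same group. This is the \emph{chromatic} constraint of Ding and Xu~\cite{DX15}.

A closely related problem arises when the groups never use the seats at the same time, because they describe different days or different possible futures.

\begin{definition}[\sfl]\label{def:scen}
We are given facilities as above and $m$ client sets $P^1,\dots,P^m$, called scenarios. For $S\subseteq F$, let $C_s(S)$ be the minimum cost of assigning $P^s$ to $S$ so that each $i\in S$ serves at most $u_i$ clients. In the \emph{stochastic} version, scenario $s$ has probability $q_s>0$, and we minimize $\sum_{i\in S}f_i+\sum_s q_sC_s(S)$. In the \emph{robust} version we minimize $\sum_{i\in S}f_i+\max_sC_s(S)$.
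\end{definition}

Without capacities, stochastic facility location has constant-factor approximations~\cite{RS06,SS06}. With hard capacities, we know of no constant-factor approximation for either of the problems above. The existing algorithms do not extend directly, since they choose facilities by looking at a single assignment of clients, and different groups suggest different choices. Taking the union of one solution per group may multiply the opening cost by the number of groups. In \qfl it also ignores the competition for seats.

\paragraph{Our Contributions.} We show that both problems can be approximated within an absolute constant, with no constraint violated.

\begin{theorem}\label{thm:quota}
\qfl has a deterministic polynomial-time $192$-approximation algorithm, for any number of groups.
\end{theorem}

\begin{theorem}\label{thm:scen}
The stochastic and robust versions of \sfl have deterministic polynomial-time $192$-approximation algorithms, for any number of scenarios.
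\end{theorem}

Both are special cases of Theorem~\ref{thm:main}, in which the capacity of a facility is a polymatroid. That theorem also covers the requirement that the clients of every facility be independent in a given matroid.

Our plan resembles that of Bandyapadhyay et al.~\cite{BCF24}. They fix a set of centers, solve an assignment LP, and obtain a solution that is feasible apart from some leftover points. They then repair it with the help of a \emph{hub}: raising a single bound at one center makes room for every group at once, and global feasibility shows that this suffices. They use one hub per connected component of the LP support, and a moved point may pay the diameter of its component. This is why their ratio is polynomial.

We also use three steps, but our repair is local. We fix the facilities that a fractional solution $y$ opens to a constant extent. In the assignment LP, leftover clients may be parked at the other facilities, for a surcharge proportional to the distance to a future hub. Finally we open the hubs. They are chosen from $y$ alone, so they are paid for once and serve all groups and scenarios.

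The main difficulty is to show that the surcharges are affordable. We do this in Lemma~\ref{lem:cut} by truncating the dual of the assignment LP near the facilities of an arbitrary integral solution. The result is a valid inequality that either certifies the cost of our assignment or cuts off $y$.

Several ingredients are known. Combining rounding with the ellipsoid method goes back to Carr et al.~\cite{CFLP00}. The closest earlier work is that of An, Singh and Svensson~\cite{ASS17}, who use this method for one group, and who also open the heavy facilities outright and send the residual demand to the light ones. Our first choice of hubs is a primal-dual argument in the style of Jain and Vazirani~\cite{JV01}, pruned by priority as in Mahdian~\cite{Mah04}. Our second choice uses the shifting of blocks familiar from Shmoys and Tardos~\cite{ST93}.

\medskip
Section~\ref{sec:hardness} shows that the model cannot be generalized freely. Quotas unrelated to the sizes of the facilities make the problem as hard as set cover, and so do second-stage openings at scenario-dependent prices. Overlapping groups make it as hard as graph coloring. We have not optimized the constant $192$. Our results concern opening costs, and they do not give a constant factor under a hard limit $k$ on the number of facilities.

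\subparagraph*{Other Related Work.} Under such a limit the single-group problem is capacitated $k$-median; see Dai and Li~\cite{DL26} for recent bicriteria algorithms. Dabas~\cite{Dab26} gave a constant-factor approximation for capacitated facility location with outliers. R\"osner and Schmidt~\cite{RS18} combined capacities with fairness for the $k$-center objective. For chromatic and fair clustering, approximation algorithms with running time exponential in $k$ appear in~\cite{DX15,BFS21}.

\section{The Approximation Algorithm}\label{sec:approx}

In this section we prove Theorems~\ref{thm:quota} and~\ref{thm:scen} together, in the following general model.

Each facility $i$ has an opening cost $f_i\ge0$ and a size $u_i>0$. Each scenario $s\in[m]$ has a client set $P^s$ and, for every facility $i$, a \emph{capacity function} $r^s_i:2^{P^s}\to\mathbb{Z}_{\ge0}$. This function is monotone and submodular, vanishes on $\emptyset$, and can be evaluated in polynomial time. Facility $i$ may serve a set $A\subseteq P^s$ if $|A'|\le r^s_i(A')$ for all $A'\subseteq A$. For a given integer $\kappa\ge1$, the capacities are \emph{$\kappa$-proportional} if every scenario has a set function $b^s$ such that
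\[
u_i\,b^s(A)\ \le\ r^s_i(A)\ \le\ \kappa\,u_i\,b^s(A)\qquad\text{for all } i\in F \text{ and } A\subseteq P^s .
\]
Let $C_s(S)$ be the minimum cost of a feasible assignment of $P^s$ to $S$. We are also given a list $\mathcal{W}$ of nonnegative weight vectors, such that every scenario has positive weight in at least one of them. The goal is to minimize
\[
\cost(S)=f(S)+\max_{q\in\mathcal{W}}\ \sum_s q_s\,C_s(S),
\]
where $f(S)=\sum_{i\in S}f_i$. The cost is infinite if some scenario cannot be assigned to $S$.

\begin{theorem}\label{thm:main}
For $\kappa$-proportional capacities, there is a deterministic polynomial-time algorithm with approximation ratio $c=\max\{192,\,96\kappa\}$.
\end{theorem}

To obtain Theorem~\ref{thm:quota}, take a single scenario of weight one, and let
\[
r_i(A)=\min\Big\{u_i,\sum_{a:\,A\cap P_a\ne\emptyset}\lfloor\beta_au_i\rfloor\Big\},
\qquad
b(A)=\frac12\min\Big\{1,\sum_{a:\,A\cap P_a\ne\emptyset}\beta_a\Big\}.
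\]
The function $r_i$ is a truncated coverage function, so it is submodular, and it expresses exactly the constraints of Definition~\ref{def:quota}. Since $t/2\le\lfloor t\rfloor\le t$ for $t\ge1$, the capacities are $2$-proportional.

To obtain Theorem~\ref{thm:scen}, let $r^s_i(A)=u_i$ for all $A\neq\emptyset$, so that $\kappa=1$. The list $\mathcal{W}$ consists of the probability vector in the stochastic version, and of the $m$ unit vectors in the robust version.

We now fix some conventions. We assume that $\cost(F)$ is finite, since otherwise there is no solution, and we write $OPT$ for the optimal cost. We round every size down to a power of two, leaving the capacity functions unchanged. From now on, therefore,
\begin{equation}\label{eq:prop}
u_i\,b^s(A)\ \le\ r^s_i(A)\ \le\ 2\kappa\,u_i\,b^s(A).
\end{equation}
We scale the input so that all weights are integers and all opening costs and distances are multiples of $c+1$.

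Until Section~\ref{sec:together} we consider one scenario at a time and drop the index $s$. For a vector $x$ and a set $A$, let $x(A)=\sum_{j\in A}x_j$, and let $t_+=\max\{t,0\}$. Let $d_i$ be the vector $(d(i,j))_{j\in P}$, and define
\[
Q_i=\{x\in\mathbb{R}^P_{\ge0}: x(A)\le r_i(A)\text{ for all }A\subseteq P\},
\qquad
G_i(w)=\max_{x\in Q_i}\langle w,x\rangle .
\]
The function $G_i$ is nonnegative, monotone and positively homogeneous, and $G_i(w)=G_i(w_+)$.

It will be convenient to allow a client to be \emph{rejected} at a large price $M$, which we choose later. We use two classical results of Edmonds~\cite{Edm70}, on the greedy algorithm and on polymatroid intersection; see~\cite{GLS88} for the algorithmic statements.

\begin{fact}\label{fact:edmonds}
\emph{(a)} If $w\ge0$, then $G_i(w)=\int_0^\infty r_i(\{j:w_j>t\})\,dt$.

\emph{(b)} For $S\subseteq F$, consider minimizing $\sum_{i\in S}\langle d_i,x_i\rangle+M\sum_jz_j$ subject to $x_i\in Q_i$ for $i\in S$, $z\ge0$, and $\sum_{i\in S}x_{ij}+z_j=1$ for all $j$. This LP has an integral optimal solution, which can be found in polynomial time.
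\end{fact}

We denote the value of the LP in part (b) by $C^M(S)$.

\begin{observation}\label{obs:monotone}
Let $w\ge0$, and suppose that $x\in Q_i$ attains $G_i(w)$. Let $\theta:[0,\infty)\to[0,\infty)$ be nondecreasing with $\theta(0)=0$, and let $w'_j=\theta(w_j)$. Then $x$ also attains $G_i(w')$.
\end{observation}
\begin{proof}
We have $\langle w,x\rangle=\int_0^\infty x(\{j:w_j>t\})\,dt$. By Fact~\ref{fact:edmonds}(a), $x$ attains $G_i(w)$ if and only if $x(A)=r_i(A)$ for every level set $A=\{j:w_j>t\}$ with $t\ge0$. Every such level set of $w'$ is also one of $w$.
\end{proof}

The three steps below take as input an arbitrary vector $y\in[0,1]^F$ of fractional openings. Section~\ref{sec:together} explains how we find a good $y$.

\subsection{Step 1: Fixing the heavy facilities}

Let $\gamma=1/(48\kappa)$. A facility is \emph{heavy} if $y_i\ge\gamma$, and \emph{light} otherwise. Let $H$ and $L$ be the sets of heavy and light facilities. We open all of $H$, at cost at most $\gamma^{-1}\sum_{i\in H}f_iy_i$.

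For a light facility $i$, we measure how far we must look to find a substantial amount of light facilities that are at least as large. Let
\[
B(i,t)=\{h\in L: u_h\ge u_i,\ d(i,h)\le t\},
\qquad
\rho_i=\tfrac14\min\{t\ge0: y(B(i,t))\ge\gamma\},
\]
with $\rho_i=\infty$ if no such $t$ exists. Let $L'=\{i\in L:\rho_i<\infty\}$. None of these objects depends on the clients.

\subsection{Step 2: Finding a low-cost, nearly feasible assignment}

We next solve an assignment LP in which the heavy facilities have their full capacity. A facility $i\in L'$ is not open, but clients may be parked there, up to a $4y_i$ fraction of its capacity, for a surcharge of $\rho_i$ each.
\begin{equation}\tag{$LP(y)$}
\begin{aligned}
\min\quad &\sum_{i\in H}\langle d_i,x_i\rangle+\sum_{i\in L'}\langle d_i+\rho_i\one,\,x_i\rangle+M\sum_{j\in P}z_j\\
\text{s.t.}\quad &\sum_{i\in H\cup L'}x_{ij}+z_j=1 &&\forall j\in P,\\
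&x_i\in Q_i &&\forall i\in H,\\
&x_i\in 4y_i\,Q_i &&\forall i\in L',\\
&z\ge0 .
\end{aligned}
\end{equation}
This LP is always feasible. Let $\val(y)$ be its value. The next lemma relates it to the assignment cost of integral solutions. We write $\one_S$ for the indicator vector of $S\subseteq F$.

\begin{lemma}\label{lem:cut}
Given $y$, we can compute in polynomial time an affine function $\Lambda:\mathbb{R}^F\to\mathbb{R}$ such that
\begin{enumerate}
\item[(i)] $\Lambda(y)\ge\val(y)/8$, and
\item[(ii)] $\Lambda(\one_S)\le C(S)$ for every $S\subseteq F$ to which the clients can be assigned.
\end{enumerate}
Each coefficient of $\Lambda$ has absolute value at most $M\cdot(|P|+\max_ir_i(P))$.
\end{lemma}

\begin{proof}
The polytopes $Q_i$ are closed downward and the costs are nonnegative, so the equalities in $LP(y)$ can be relaxed to ``$\ge$'' without changing the value. By LP duality,
\[
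\val(y)=\max_{\alpha\in[0,M]^P}\ \Big\{\sum_j\alpha_j-\sum_{i\in H}G_i(\alpha-d_i)-4\sum_{i\in L'}y_i\,G_i(\alpha-d_i-\rho_i\one)\Big\}.
\]
We compute an optimal solution $(x,z)$ of $LP(y)$ and a maximizer $\alpha$. This takes polynomial time, since we can optimize over each $Q_i$~\cite{GLS88}. By complementary slackness, $x_i$ attains $G_i(\alpha-d_i)$ for every $i\in H$. In particular,
\begin{equation}\label{eq:support}
i\in H\text{ and }x_{ij}>0\quad\Longrightarrow\quad d(i,j)\le\alpha_j .
\end{equation}

\paragraph{The function $\Lambda$.} For each client $j$, define
\[
e_j=1-\sum_{i\in H}x_{ij},\qquad
\mu_j=e_j\alpha_j+\sum_{i\in H}x_{ij}\,d(i,j),\qquad
D_j=\{i\in L: d(i,j)<\alpha_j<2\rho_i\}.
\]
Here $e_j$ is the part of $j$ that the heavy facilities leave over. For $i\in L'$, let $g_i=G_i(\alpha-d_i-\rho_i\one)$, and for $i\in L\setminus L'$, let $g_i=0$. Then
\begin{equation}\label{eq:mu}
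\sum_j\mu_j=\sum_j\alpha_j-\sum_{i\in H}\langle\alpha-d_i,x_i\rangle=\val(y)+4\sum_{i\in L}y_ig_i .
\end{equation}
We set
\[
\Lambda(y')=\frac14\sum_{j\in P}\mu_j\big(1-2\,y'(D_j)\big)-\frac12\sum_{i\in L}g_i\,y'_i .
\]
The bound on the coefficients holds because $0\le g_i\le M\,r_i(P)$ and, by~\eqref{eq:support}, $0\le\mu_j\le\alpha_j\le M$.

\paragraph{Proof of (i).} We claim that $y(D_j)<\gamma$ for every $j$. Suppose $D_j\neq\emptyset$, and let $i$ be a facility of smallest size in $D_j$. Every facility of $D_j$ is within distance $2\alpha_j$ of $i$, so $D_j\subseteq B(i,2\alpha_j)$. Since $2\alpha_j<4\rho_i$, the definition of $\rho_i$ gives the claim. As $\gamma\le1/4$, equation~\eqref{eq:mu} yields
\[
\Lambda(y)\ \ge\ \frac18\sum_j\mu_j-\frac12\sum_{i\in L}y_ig_i\ =\ \frac{\val(y)}8 .
\]

\paragraph{Proof of (ii).} Fix $S$. The idea is to lower $\alpha$ around the light facilities of $S$, so that these facilities gain little from it. For a point $v\in F\cup P$ and a number $a\ge0$, let
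\[
T(v,a)=\frac14\min\Big\{a,\ \min_{i\in S\cap L}\big[\,d(v,i)+2(a-\rho_i)_+\big]\Big\},
\qquad
\alpha'_j=T(j,\alpha_j).
\]
A minimum over the empty set is infinite, and $(a-\infty)_+=0$. The function $T$ satisfies $0\le T(v,a)\le a/4$. It is $\frac14$-Lipschitz in $v$, and it is nondecreasing and $\frac12$-Lipschitz in $a$.

Let $x^*$ be an optimal assignment to $S$. Every client is assigned exactly once and $x^*_i\in Q_i$, so
\begin{align}
C(S)&=\sum_j\alpha'_j-\sum_{i\in S}\langle\alpha'-d_i,x^*_i\rangle\notag\\
&\ge\sum_j\alpha'_j-\sum_{i\in H}G_i(\alpha'-d_i)-\sum_{i\in S\cap L}G_i(\alpha'-d_i).\label{eq:weak}
\end{align}
We included the heavy facilities outside $S$, which is allowed because $G_i\ge0$. We now bound the two sums over facilities.

First let $i\in S\cap L$. The definition of $T$ gives $\alpha'_j\le\frac14d(i,j)+\frac12(\alpha_j-\rho_i)_+$. Hence
\[
\alpha'_j-d(i,j)\ \le\ \tfrac12\big((\alpha_j-\rho_i)_+-d(i,j)\big)\ \le\ \tfrac12\big(\alpha_j-\rho_i-d(i,j)\big)_+ ,
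\]
and therefore
\begin{equation}\label{eq:light}
G_i(\alpha'-d_i)\le g_i/2 .
\end{equation}

Next let $i\in H$, and put $w_{ij}=(\alpha_j-d(i,j))_+$. Since $0\le\alpha_j-w_{ij}\le d(i,j)$, the Lipschitz bounds give
\[
\alpha'_j=T(j,\alpha_j)\ \le\ T(i,w_{ij})+\tfrac14d(i,j)+\tfrac12d(i,j).
\]
Thus $\alpha'_j-d(i,j)\le T(i,w_{ij})$ for all $j$. The vector $x_i$ attains $G_i(\alpha-d_i)$, and so it also attains $G_i((w_{ij})_{j\in P})$. Observation~\ref{obs:monotone}, applied with $\theta=T(i,\cdot)$, shows that
\begin{equation}\label{eq:heavy}
G_i(\alpha'-d_i)\ \le\ \sum_jx_{ij}\,T(i,w_{ij}).
\end{equation}

Substituting~\eqref{eq:light} and~\eqref{eq:heavy} into~\eqref{eq:weak}, we get
\[
C(S)\ \ge\ \sum_j\nu_j-\frac12\sum_{i\in S\cap L}g_i,
\quad\text{where}\quad
\nu_j=e_j\alpha'_j+\sum_{i\in H}x_{ij}\big(\alpha'_j-T(i,w_{ij})\big).
\]
It remains to prove that $\nu_j\ge\frac14\mu_j(1-2|S\cap D_j|)$ for every $j$.
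\begin{itemize}
\item \textbf{First Case: $S\cap D_j=\emptyset$.} Every $i\in S\cap L$ satisfies $d(i,j)\ge\alpha_j$ or $2(\alpha_j-\rho_i)\ge\alpha_j$. Hence $\alpha'_j=\alpha_j/4$. If $i\in H$ and $x_{ij}>0$, then $w_{ij}=\alpha_j-d(i,j)$ by~\eqref{eq:support}, so
\[
\alpha'_j-T(i,w_{ij})\ \ge\ \frac{\alpha_j-w_{ij}}{4}\ =\ \frac{d(i,j)}{4}.
\]
This gives $\nu_j\ge\mu_j/4$.
\item \textbf{Second Case: $S\cap D_j\ne\emptyset$.} For every $i\in H$ we have $T(i,w_{ij})\le T(i,\alpha_j)\le\alpha'_j+d(i,j)/4$. Since $\alpha'_j\ge0$, this gives $\nu_j\ge-\mu_j/4$, which suffices because $|S\cap D_j|\ge1$. \qedhere
\end{itemize}
\end{proof}

\subsection{Step 3: Repairing the assignment}

The solution of $LP(y)$ parks clients at facilities that are not open. We now open some light facilities as hubs, and move everything parked at $i$ to a single hub $\pi(i)$.

\begin{lemma}\label{lem:hubs}
Given $y$, we can compute in polynomial time a set $U\subseteq L$ and a map $\pi:L'\to U$ such that
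\begin{enumerate}
\item[(i)] $f(U)\le2\gamma^{-1}\sum_{i\in L}f_iy_i$,
\item[(ii)] $d(i,\pi(i))\le24\rho_i$ for every $i\in L'$, and
\item[(iii)] $\sum_{i:\,\pi(i)=h}y_iu_i\le6\gamma\,u_h$ for every $h\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose \emph{primary} hubs that are near enough and large enough. We then add \emph{secondary} hubs to spread the load. For $i\in L'$, write $B_i=B(i,4\rho_i)$, so that $y(B_i)\ge\gamma$.

\paragraph{Primary hubs.} We keep a payment $t_i$ for each $i\in L'$, initially zero. Call $h\in L$ \emph{tight} if $\sum_{i:\,h\in B_i}t_i=f_h$. Process the facilities $i\in L'$ in nondecreasing order of $\rho_i$. For each, raise $t_i$ until $B_i$ contains a tight facility, and call that facility $w(i)$. If $B_i$ already contains one, $t_i$ stays zero. No facility is ever paid more than its cost.

Say that two tight facilities \emph{conflict} if both lie in some $B_i$ with $t_i>0$. Scan the tight facilities in nonincreasing order of size, and keep each one that does not conflict with a facility kept earlier. Let $U_1$ be the set of kept facilities. Each $B_i$ with $t_i>0$ contains at most one of them, so
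\[
f(U_1)\ \le\ \sum_{i\in L'}t_i\ \le\ \frac1\gamma\sum_{i\in L'}t_i\,y(B_i)\ =\ \frac1\gamma\sum_{h\in L}y_h\sum_{i:\,h\in B_i}t_i\ \le\ \frac1\gamma\sum_{h\in L}f_hy_h .
\]

We give each $i\in L'$ a primary hub $p(i)\in U_1$ with
\begin{equation}\label{eq:primary}
u_{p(i)}\ge u_i\qquad\text{and}\qquad d(i,p(i))\le12\rho_i .
\end{equation}
If $w(i)\in U_1$, let $p(i)=w(i)$. Otherwise $w(i)$ conflicts with some $h\in U_1$ that was scanned earlier, and we let $p(i)=h$. Then $u_h\ge u_{w(i)}\ge u_i$. Let $i'$ witness the conflict, so that $t_{i'}>0$ and $h,w(i)\in B_{i'}$. The facility $w(i)$ is tight at the end of the turn of $i$, and after that no ball containing it pays anything. Hence $i'$ was processed no later than $i$, and $\rho_{i'}\le\rho_i$. It follows that $d(i,h)\le4\rho_i+8\rho_{i'}\le12\rho_i$.

\paragraph{Secondary hubs.} For each $h\in U_1$ and each size $u$, sort the facilities $i\in L'$ with $p(i)=h$ and $u_i=u$ in nondecreasing order of $\rho_i$. Cut this list into consecutive blocks $A_1,A_2,\dots$, closing a block as soon as its $y$-mass reaches $\gamma$. Since these facilities are light, every block has mass less than $2\gamma$. Every block but the last has mass at least $\gamma$.

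For $i\in A_1$, let $\pi(i)=h$. For $i\in A_{q+1}$ with $q\ge1$, let $\pi(i)$ be a fixed cheapest facility of $A_q$. Let $U_2$ be the set of these cheapest facilities, over all lists, and let $U=U_1\cup U_2$.

The facility chosen from $A_q$ costs at most $\gamma^{-1}\sum_{i\in A_q}f_iy_i$. All blocks are disjoint, so $f(U_2)\le\gamma^{-1}\sum_{i\in L}f_iy_i$, and (i) follows.

For $i\in A_1$, claim (ii) follows from~\eqref{eq:primary}. If $i\in A_{q+1}$, then $i'=\pi(i)$ has the same primary hub as $i$, and $\rho_{i'}\le\rho_i$. So $d(i,i')\le12\rho_i+12\rho_{i'}\le24\rho_i$.

For (iii), consider $h\in U$. As a primary hub, it receives at most one block of each size $u\le u_h$. The sizes are powers of two, so these blocks contribute at most $2\gamma(u_h+u_h/2+\cdots)\le4\gamma u_h$. As a secondary hub, it receives at most one block, whose facilities have size $u_h$. That block contributes at most $2\gamma u_h$.
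\end{proof}

Let $S(y)=H\cup U$. This set depends only on $y$, the sizes, the opening costs and the metric on $F$. In particular, it is the same for all scenarios.

\begin{lemma}\label{lem:repair}
We have $f(S(y))\le96\kappa\,\langle f,y\rangle$. Moreover, $C^M(S(y))\le24\,\val(y)$ in every scenario.
\end{lemma}

\begin{proof}
The first claim follows from Step~1 and Lemma~\ref{lem:hubs}(i), since $2/\gamma=96\kappa$.

For the second, let $(x,z)$ be an optimal solution of $LP(y)$. Keep $z$, keep $x_i$ for $i\in H$, and give each hub $h\in U$ the vector $\bar x_h=\sum_{i:\,\pi(i)=h}x_i$. The hubs are light, so they carry no other load. For every $A\subseteq P$, inequality~\eqref{eq:prop} and Lemma~\ref{lem:hubs}(iii) give
\[
\bar x_h(A)\ \le\sum_{i:\,\pi(i)=h}4y_i\,r_i(A)\ \le\ 8\kappa\,b(A)\sum_{i:\,\pi(i)=h}y_iu_i\ \le\ 48\kappa\gamma\,u_h\,b(A)\ \le\ r_h(A).
\]
So $\bar x_h\in Q_h$, and we have a feasible solution to the LP that defines $C^M(S(y))$. A unit of client $j$ parked at $i$ used to pay $d(i,j)+\rho_i$. It now pays $d(\pi(i),j)\le d(i,j)+24\rho_i$, which is at most $24$ times as much.
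\end{proof}

\subsection{Putting the steps together}\label{sec:together}

We restore the scenario index, writing $\val_s$, $\Lambda_s$ and $C^M_s$.

\begin{lemma}\label{lem:guess}
There is a polynomial-time procedure that, given an integer $\Gamma\ge0$, either fails or returns a set $S$ with $\cost(S)\le c\,(\Gamma+1)$. It does not fail if $\Gamma\ge OPT$.
\end{lemma}

\begin{proof}
Set $M=c\,(\Gamma+1)+1$. We run the ellipsoid method over $y\in[0,1]^F$. Given a query point $y$ in this cube, we apply Lemma~\ref{lem:cut} to every scenario and choose $q\in\mathcal{W}$ maximizing $V=\sum_sq_s\val_s(y)$. We then test whether $y'=y$ satisfies the linear inequality
\begin{equation}\label{eq:test}
\langle f,y'\rangle+\sum_sq_s\,\Lambda_s(y')\ \le\ \Gamma+1 .
\end{equation}
If it does, we return $S=S(y)$. Otherwise we hand~\eqref{eq:test} to the ellipsoid method as a cut.

Suppose that the test succeeds. By Lemma~\ref{lem:cut}(i), we have $\langle f,y\rangle+V/8\le\Gamma+1$. By Lemma~\ref{lem:repair} and the choice of $q$,
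\[
f(S)+\max_{q'\in\mathcal{W}}\sum_sq'_s\,C^M_s(S)\ \le\ 96\kappa\,\langle f,y\rangle+24V\ \le\ c\,(\Gamma+1).
\]
Every scenario has weight at least one in some vector of $\mathcal{W}$, so $C^M_s(S)<M$ for all $s$. The integral optimal solution given by Fact~\ref{fact:edmonds}(b) therefore rejects no client. Hence $C_s(S)=C^M_s(S)$ for all $s$, and $\cost(S)\le c\,(\Gamma+1)$.

Now suppose that $\Gamma\ge OPT$, and let $S^*$ be an optimal set. By Lemma~\ref{lem:cut}(ii), the left side of~\eqref{eq:test} is at most $\Gamma$ at $y'=\one_{S^*}$, whichever query produced the inequality. Lemma~\ref{lem:cut} also bounds the sum of the absolute values of its coefficients by a number $W\ge1$ that has polynomially many bits and does not depend on the query. So every cut is satisfied by all points of $[0,1]^F$ within $\ell_\infty$-distance $1/W$ of $\one_{S^*}$. These points form a box of volume $W^{-|F|}$.

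After polynomially many cuts, the central-cut ellipsoid method~\cite{GLS88} confines the points that satisfy all of them to an ellipsoid of smaller volume than this. Hence some test must succeed before then. If none does, we report failure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By binary search between $0$ and $\cost(F)$, we find an integer $\Gamma$ such that the procedure of Lemma~\ref{lem:guess} succeeds for $\Gamma$, and either $\Gamma=0$ or it fails for $\Gamma-1$. Since $OPT$ is an integer, $\Gamma\le OPT$. The returned set thus has cost at most $c\cdot OPT+c$. By our scaling, both this cost and $c\cdot OPT$ are multiples of $c+1$. So the cost is at most $c\cdot OPT$.
\end{proof}

Algorithm~\ref{alg:main} summarizes the procedure for one value of $\Gamma$.

\begin{algorithm}
\caption{The procedure for a guess $\Gamma$.}\label{alg:main}
\begin{algorithmic}[1]
\State $M\gets c\,(\Gamma+1)+1$
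\For{each query point $y\in[0,1]^F$ of the ellipsoid method}
\State Compute the heavy set $H$ and the surcharges $\rho_i$ \Comment{Step 1}
\State For each scenario $s$, solve $LP(y)$ and compute $\Lambda_s$ \Comment{Step 2}
\State Choose $q\in\mathcal{W}$ maximizing $\sum_sq_s\val_s(y)$
\If{$y$ satisfies~\eqref{eq:test}}
\State Compute the hubs $U$ as in Lemma~\ref{lem:hubs} \Comment{Step 3}
\State \Return $H\cup U$, with an optimal assignment for each scenario
\EndIf
\State Use~\eqref{eq:test} as the next cut
\EndFor
\State \Return failure
\end{algorithmic}
\end{algorithm}

\section{Hardness of Approximation Results}\label{sec:hardness}

We now show that three natural generalizations of our problems have no constant-factor approximation. The reductions are simple, and in all of them every distance is zero.

\subsection{With Disjoint Groups}

Dinur and Steurer~\cite{DS14} proved that, for every $\varepsilon>0$, it is NP-hard to approximate set cover on $\ell$ elements within a factor of $(1-\varepsilon)\ln\ell$.

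\begin{theorem}\label{thm:hard-disjoint}
For every $\varepsilon>0$, the following problems are NP-hard to approximate within a factor of $(1-\varepsilon)\ln\ell$.
\begin{enumerate}
\item[(a)] The variant of \qfl with $\ell$ groups in which every facility has an arbitrary positive integer quota for every group.
\item[(b)] The variant of stochastic \sfl with $\ell$ scenarios in which a closed facility may also be opened after the scenario is revealed, at a price that depends on the scenario.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a set cover instance with sets $X_1,\dots,X_N\subseteq[\ell]$. In both reductions, each set $X_i$ becomes a facility $i$ of opening cost $1$.

For (a), group $a$ has $N+1$ clients, and every facility has $\ell(N+1)$ seats. The quota of facility $i$ for group $a$ is $N+1$ if $a\in X_i$, and $1$ otherwise. One open facility with $a\in X_i$ can serve all of group $a$. Without such a facility, at most $N$ of its clients can be served. So the feasible sets of facilities are exactly the set covers.

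For (b), every facility has one seat and every scenario has probability $1/\ell$. In scenario $a$, the second-stage price of facility $i$ is $\ell$ if $a\in X_i$, and $0$ otherwise. The number of clients in scenario $a$ is one more than the number of sets that do not contain $a$. A set cover, opened in the first stage, gives a solution of the same cost, because the facilities with $a\notin X_i$ can be added for free in scenario $a$. Conversely, any solution must open, in scenario $a$, some facility with $a\in X_i$. Doing so contributes $1$ to the expected cost in either stage. So the facilities for which the solution pays form a set cover, whose size is at most the cost of the solution.
\end{proof}

The capacities in part (a) are $(N+1)$-proportional. Some dependence on $\kappa$ in Theorem~\ref{thm:main} is therefore unavoidable.

\subsection{With Overlapping Groups}

Bandyapadhyay et al.~\cite{BCF24} used hypergraph coloring to show that overlapping groups make pairwise fairness inapproximable. Graph coloring plays the same role for quotas.

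\begin{theorem}\label{thm:hard-overlap}
If a client may belong to several groups, then \qfl with $n$ clients is NP-hard to approximate within a factor of $n^{1-\varepsilon}$, for every $\varepsilon>0$.
\end{theorem}

\begin{proof}
Given a graph on $n$ vertices, create a client for each vertex and a group for each edge, consisting of its two endpoints. There are $n$ facilities, each with opening cost $1$ and $n$ seats. Every share is $1/n$, so every quota is $1$. A facility can serve a set of clients if and only if that set is independent in the graph. Hence the optimal cost is the chromatic number, which is NP-hard to approximate within $n^{1-\varepsilon}$~\cite{Zuc07}.
\end{proof}

\end{document}
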